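\documentclass{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Rigidity of Pfaffian point processes]{Rigidity of Pfaffian point processes: an index theorem}
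\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the stationary Pfaffian point processes on $\Z$ induced by quasi-free states with symbol of class $H^{1/2}$, we find all those for which the configuration outside a finite set determines the parity of the number of particles inside. The state must be pure and an explicit index must vanish. The same index counts the dimensions in which the kernel loses its purity under conditioning on a half-line.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Quasi-free Pfaffian point processes}
Let $E$ be a countable set. We encode a configuration $X\subset E$ by the signs $\sigma_x=-1$ for $x\in X$ and $\sigma_x=1$ for $x\notin X$, and put $\sigma_S=\prod_{x\in S}\sigma_x$ for finite $S$. For $W\subset E$, let $\F_W$ be the completed sigma-algebra generated by the $\sigma_x$ with $x\in W$, and let $V_W=\ell^2(W;\R^2)\subset V_E$.

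An operator $A$ on $V_E$ has $2\times2$ blocks $A(x,y)$. We write $A_W\colon V_W\to V_W$ for its compression, $A|_W\colon V_W\to V_E$ for its restriction, $A^\T$ for its transpose and $\|A\|_2$ for its Hilbert--Schmidt norm. The matrix
\[
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}
\]
acts on $V_E$ site by site. Throughout, $\N=\{0,1,2,\dots\}$.

\begin{dfn}
A \emph{covariance} on $E$ is an operator $\Gamma$ on $V_E$ with $\Gamma^\T=-\Gamma$ and $\|\Gamma\|\le1$. Its \emph{defect} is the non-negative operator
\[
D(\Gamma)=1-\Gamma^\T\Gamma=1+\Gamma^2 .
\]
The covariance is \emph{pure} if $D(\Gamma)=0$.
\end{dfn}

A covariance defines a point process $\P_\Gamma$ by the formula
\begin{equation}\label{def-P}
\E\,\sigma_S=\Pf\Gamma_S,\qquad S\subset E\text{ finite}.
\end{equation}
This is the Pfaffian point process with matrix correlation kernel $(J-\Gamma)/2$; see Appendix~\ref{app-pf}. The measures $\P_\Gamma$ are the laws of the occupation numbers in quasi-free fermionic states, studied by Koshida \cite{Ko}.

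A covariance on $\Z^d$ is \emph{stationary} if $\Gamma(x,y)=\Gamma(x-y)$. On $\Z$ it has the symbol $\widehat\Gamma(\theta)=\sum_n\Gamma(n)e^{in\theta}$, which is unitary exactly when $\Gamma$ is pure. The integers $n$ with $\Gamma(n)\ne0$ generate a subgroup $q\Z$, and we call $\Gamma$ \emph{connected} if $q=1$. Nothing is lost by assuming this. If $q=0$ the sites are independent, and if $q\ge2$ the process consists of $q$ interlaced independent copies of a connected one.

\begin{ex}[Hermitian determinantal processes]\label{ex-det}
Identify $\R^2$ with $\C$ so that $J$ is multiplication by $i$. The covariances commuting with $J$ are the operators $J(1-2K)$, where $K$ is a positive contraction of $\ell^2(E;\C)$. Then $\P_\Gamma$ is determinantal with kernel $K$, and $\Gamma$ is pure exactly when $K$ is a projection.
\end{ex}

\begin{ex}[Chiral covariances]\label{ex-chiral}
A stationary covariance is \emph{chiral} if, in some positively oriented orthonormal basis of $\R^2$,
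\begin{equation}\label{def-chiral}
\Gamma(n)=\begin{bmatrix}0&O(n)\\-O(-n)&0\end{bmatrix}\quad\text{for all }n .
\end{equation}
It is pure when the matrix $O=[O(x-y)]$ is orthogonal. The process is determinantal with the kernel $(1-O)/2$, which is in general not symmetric. On finite sets such kernels appear in Poinas \cite{Po}.
\end{ex}

\begin{ex}[Superconducting chains]\label{ex-bcs}
Let $\varepsilon$ be an even real function and $\Delta$ an odd complex function on $\R/2\pi\Z$, both of class $C^1$, with no common zero. Then
\[
\widehat\Gamma=\frac1{\sqrt{\varepsilon^2+|\Delta|^2}}
\begin{bmatrix} i\operatorname{Im}\Delta&\varepsilon+i\operatorname{Re}\Delta\\
-\varepsilon+i\operatorname{Re}\Delta&-i\operatorname{Im}\Delta\end{bmatrix}
\]
is the symbol of a pure covariance. It describes the ground state of a chain with dispersion $\varepsilon$ and gap function $\Delta$. Rotating the basis of $\R^2$ multiplies $\Delta$ by a constant phase, so $\Gamma$ is chiral exactly when $e^{i\phi}\Delta$ is real for some constant $\phi$.
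\end{ex}

\subsection{Conditional measures and rigidity}
Bufetov, Cunden and Qiu \cite{BCQ} proved that a Pfaffian process remains Pfaffian when the configuration in a bounded set is fixed, and computed the new kernel. For covariances see also \cite{Br,Ko}. The martingale argument used in the determinantal case by Lyons \cite{Ly} and by Bufetov, Qiu and Shamov \cite{BQS} gives the following routine extension, which fixes our notation.

\begin{prop}\label{prop-cond}
For every $W\subset E$ there is an $\F_W$-measurable random covariance $\Gamma^W$ on $E\setminus W$, with mean $\Gamma_{E\setminus W}$, such that the conditional measure of $\P_\Gamma$ given $\F_W$ is $\P_{\Gamma^W}$.
\end{prop}

We always use the version of $\Gamma^W$ constructed in Section~\ref{sec-cond}.

A point process is \emph{number rigid} if $\#(X\cap B)$ is $\F_{E\setminus B}$-measurable for every finite $B$. This notion is due to Ghosh and Peres \cite{Gh,GP}. We call the process \emph{parity rigid} if the same holds for $\sigma_B=(-1)^{\#(X\cap B)}$. Ghosh and Krishnapur \cite{GK} showed that a number rigid Hermitian determinantal process has a projection kernel, and asked about the converse for stationary processes. Their necessary condition has the following Pfaffian form.

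\begin{thm}\label{thm-equiv}
For any covariance $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\P_\Gamma$ is parity rigid.
\item[(ii)] Each $\sigma_x$ is $\F_{E\setminus\{x\}}$-measurable.
\item[(iii)] For each $W\subset E$, the covariance $\Gamma^W$ is almost surely pure.
\end{enumerate}
In particular, they force $\Gamma$ to be pure. If $\P_\Gamma$ is number rigid, then moreover $\Gamma$ commutes with $J$.
\end{thm}

Condition (ii) says that the reduced Palm measures of first order are singular with respect to $\P_\Gamma$. By the last assertion, number rigidity does not occur outside Example~\ref{ex-det}. The rigidity problem for the measures $\P_\Gamma$ is therefore to decide which pure covariances are parity rigid.

\subsection{The index}
Let $\Gamma$ be a pure stationary covariance on $\Z$ whose symbol is of class $H^{1/2}$:
\begin{equation}\label{H12}
\sum_{n\in\Z}|n|\,\|\Gamma(n)\|_2^2<\infty .
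\end{equation}
Then the Toeplitz operator $\Gamma_\N$ is Fredholm. If $\Gamma$ is chiral, the sum $w=\sum_n nO(n)^2$ is an integer, the winding number of $\widehat O$; see Appendix~\ref{app-index}.

\begin{dfn}
The \emph{index} of $\Gamma$ is the non-negative integer
\[
\kappa(\Gamma)=\begin{cases}
|w|&\text{if $\Gamma$ is chiral},\\
0&\text{if $\Gamma$ is not chiral and $\dim\ker\Gamma_\N$ is even},\\
1&\text{if $\Gamma$ is not chiral and $\dim\ker\Gamma_\N$ is odd}.
\end{cases}
\]
\end{dfn}

Both ingredients are classical. The parity of $\dim\ker\Gamma_\N$ is the $\Z_2$-index of Araki and Evans \cite{AE} and of Kitaev \cite{Ki}, see \cite{BS}, and $w$ is the integer invariant of time-reversal symmetric chains \cite{FK}. Our main result is that they decide rigidity.

\begin{thm}\label{thm-main}
Let $\Gamma$ be a pure, stationary, connected covariance on $\Z$ satisfying \eqref{H12}.
\begin{enumerate}
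\item[(i)] Almost surely, $D(\Gamma^{(-\infty,0)})$ is an orthogonal projection of rank $\kappa(\Gamma)$.
\item[(ii)] The process $\P_\Gamma$ is parity rigid if and only if $\kappa(\Gamma)=0$.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm-equiv}, this settles the problem for every stationary covariance on $\Z$ satisfying \eqref{H12}. There is no genericity assumption.

\begin{cor}\label{cor-bcs}
Suppose that the covariance of Example~\ref{ex-bcs} is connected. If $e^{i\phi}\Delta$ is real for some constant $\phi$, then $\P_\Gamma$ is parity rigid exactly when the loop $\varepsilon+ie^{i\phi}\Delta$ has winding number zero. Otherwise $\P_\Gamma$ is parity rigid exactly when $\varepsilon(0)\varepsilon(\pi)>0$.
\end{cor}

For instance, the transverse field Ising chain has $\varepsilon=h-\cos\theta$ and $\Delta=\sin\theta$. It is parity rigid for $|h|>1$ and is not for $|h|<1$. For
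\[
\varepsilon=\cos2\theta,\qquad \Delta=\sin2\theta+\lambda\sin\theta,\qquad 0<|\lambda|<1,
\]
the process is parity rigid if and only if $\lambda$ is not real.

\begin{rmk}
Rigidity of determinantal and Pfaffian processes is usually proved by finding linear statistics of small variance \cite{Gh,GP,BNQ}. The spectral criteria in \cite{BDQ,LR} concern this linear form of rigidity. Peres and Sly \cite{PS} found a non-linear form for perturbed lattices. The rigidity in Theorem~\ref{thm-main} does not come from small fluctuations: by \eqref{var-N} below, the variance of $\#(X\cap[0,L))$ is at least of order $L$ whenever $\Gamma$ does not commute with $J$. Nor does it need a local constraint; see Remark~\ref{rem-patterns}.
\end{rmk}

\subsection{Kernels of arbitrary decay}
The main step in the proof of Theorem~\ref{thm-main} is the following dichotomy, which does not use \eqref{H12}.

\begin{thm}\label{thm-dich}
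Let $\Gamma$ be any pure, stationary, connected covariance on $\Z$, and put $D=D(\Gamma^{(-\infty,0)})$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Almost surely $\rk D\le1$.
\item[(b)] $\Gamma$ is chiral, and for some non-random unit vector $o\in\R^2$, almost surely $D$ vanishes on $\ell^2(\N)\otimes o$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-det}
A stationary determinantal process on $\Z$ whose kernel is an orthogonal projection is, after conditioning on a half-line, almost surely again determinantal with an orthogonal projection kernel.
\end{cor}

The winding number obstructs rigidity in every dimension.

\begin{thm}\label{thm-drift}
Let $\Gamma$ be a pure chiral covariance on $\Z^d$. If $\P_\Gamma$ is parity rigid, then for $j=1,\dots,d$ we have the equality in $[0,\infty]$
\[
\sum_{n_j>0}n_j\,O(n)^2=\sum_{n_j<0}|n_j|\,O(n)^2 .
\]
\end{thm}

\begin{rmk}
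Lemma~\ref{lem-dark} below adapts an idea of Maassen and K\"ummerer \cite{MK}: repeated measurement purifies a quantum state except on \emph{dark} subspaces, about which it reveals nothing. For matrix product states, Wahl, P\'erez-Garc\'ia and Cirac \cite{WPC} gave a related algebraic criterion for entanglement to survive the measurement of a long interval. The principle that a topological invariant can protect such entanglement is also known \cite{ESBD}. The content of Theorem~\ref{thm-dich} is that, in our setting, there is no other source of protection. In the physics literature the failure of rigidity is studied as strong-to-weak symmetry breaking \cite{DLW,Sa,WJ}.
\end{rmk}

\begin{rmk}
We treat only discrete $E$ and kernels that come from covariances. We do not decide rigidity for symbols with jumps, which violate \eqref{H12}, and for $d\ge2$ we prove only necessary conditions.
\end{rmk}

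\section{Conditional kernels and their defects}\label{sec-cond}
This section contains the proofs of Proposition~\ref{prop-cond} and Theorem~\ref{thm-equiv}.

Functions $t\colon E\to[-1,1]$ act on $V_E$ by multiplication. Whenever the inverse exists, set
\[
R(t)=(1-tJ\Gamma)^{-1},\qquad G(t)=\Gamma R(t).
\]
The operator $G(t)$ is antisymmetric. It plays the role of the kernel attached in \cite{BCQ} to the multiplicative functional $\prod_x(1+t_x\sigma_x)$. The inverse exists if $\sup|t|<1$. For $t$ of finite support, by \eqref{A1} it exists exactly when
\[
Z(t)=\E\prod_x(1+t_x\sigma_x)\ne0 .
\]
Since $1-(t+s)J\Gamma=(1-sJG(t))(1-tJ\Gamma)$, we have
\begin{equation}\label{compose}
R(t+s)=R(t)\,(1-sJG(t))^{-1}.
\end{equation}
Write $J_x=\delta_xJ$ and $G(t)(x,x)=mJ$. Then $J_xG(t)J_x=-mJ_x$, and \eqref{compose} gives
\begin{equation}\label{one-site}
R(t+a\delta_x)=R(t)\,(1+cJ_xG(t)),\qquad c=\frac a{1+am}.
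\end{equation}

Let $t$ be supported in a finite set $W$, let $v\in V_{E\setminus W}$, and put $u=R(t)v$. Then $u=v$ outside $W$, and $u_x=t_xJ(\Gamma u)_x$ for $x\in W$. Hence
\begin{equation}\label{energy}
\|v\|^2-\|G(t)_{E\setminus W}\,v\|^2=\langle u,D(\Gamma)u\rangle+\sum_{x\in W}(1-t_x^2)\,\|(\Gamma u)_x\|^2 .
\end{equation}
In particular $G(t)_{E\setminus W}$ is a covariance.

\begin{proof}[Proof of Proposition~\ref{prop-cond}]
Let $W$ be finite. A pattern $\xi\in\{\pm1\}^W$, extended by zero to $E$, has probability $2^{-|W|}Z(\xi)$. On the event that this pattern occurs, define $\Gamma^W=G(\xi)_{E\setminus W}$.

Let $I$ be a set of an even number of coordinates of $V_{E\setminus W}$. By \eqref{A3}, $Z(t)\Pf G(t)_I$ is a multi-affine polynomial in $(t_x)_{x\in W}$. It vanishes at the patterns of probability zero, because $\Pf G(t)_I$ is bounded on the open cube by \eqref{energy}. Computing its coefficients from its values at the patterns, we get
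\begin{equation}\label{moments}
\E\big[\sigma_S\Pf(\Gamma^W)_I\big]=\Pf\Gamma_{S\cup I},\qquad S\subset W\text{ finite}.
\end{equation}
When $I$ consists of whole sites, this says that $\P_{\Gamma^W}$ is the conditional measure. When $|I|=2$, it says that each entry of $\Gamma^W$ is a martingale in $W$.

For infinite $W$, choose finite sets $W_n\uparrow W$ and let $\Gamma^W$ be the entrywise limit of the bounded martingale $(\Gamma^{W_n})_{E\setminus W}$. It is a covariance. It satisfies \eqref{moments}, which determines it almost surely and proves the proposition.
\end{proof}

We record some consequences of the construction. By \eqref{compose} and \eqref{A2}, for finite $F$ disjoint from $W$ and for $F\subset A$,
\begin{equation}\label{tower}
\Gamma^{W\cup F}=(\Gamma^W)^F,\qquad (\Gamma^F)_{A\setminus F}=(\Gamma_A)^F .
\end{equation}
The first identity passes from finite to infinite $W$ by continuity of \eqref{A2}, since the pattern seen on $F$ almost surely has positive probability given $\F_W$. For finite $W$ with pattern $\xi$, \eqref{energy} reads
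\begin{equation}\label{defect}
\langle v,D(\Gamma^W)v\rangle=\|D(\Gamma)^{1/2}R(\xi)v\|^2,\qquad v\in V_{E\setminus W}.
\end{equation}
Thus conditioning on a finite set preserves purity. Finally, for any $W$ and $A=E\setminus W$, the relation $\E\Gamma^W=\Gamma_A$ gives
\begin{equation}\label{variance}
\E\|(\Gamma^W-\Gamma_A)v\|^2=\langle v,D(\Gamma_A)v\rangle-\E\langle v,D(\Gamma^W)v\rangle,\qquad v\in V_A .
\end{equation}

The next lemma says that, on average, revealing a site increases the defect at every other site but decreases its total.

\begin{lem}\label{lem-step}
Let $\Gamma$ be a covariance, $x\in E$, $D=D(\Gamma)$ and $D'=D(\Gamma^{\{x\}})$.
\begin{enumerate}
\item[(a)] $\E\langle v,D'v\rangle\ge\langle v,Dv\rangle$ for all $v\in V_{E\setminus\{x\}}$.
\item[(b)] If $\tr D<\infty$, then $\E\tr D'\le\tr D-2\det D(x,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gamma(x,x)=mJ$ and $P=D(x,x)$, and define $b\colon V_{E\setminus\{x\}}\to\R^2$ by $bv=(\Gamma v)_x$. Then $bb^\T=1-m^2-P$. If $|m|=1$, then $b=0$ and $P=0$, and both statements hold with equality.

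Let $|m|<1$. By \eqref{one-site}, $R(\sigma_x\delta_x)v=v+c\,\delta_x\otimes Jbv$ with $c=\sigma_x/(1+m\sigma_x)$. As $\E\sigma_x=m$, we have $\E c=0$ and $\E c^2=(1-m^2)^{-1}$. So \eqref{defect} gives
\[
\E\langle v,D'v\rangle=\langle v,Dv\rangle+\frac{\langle Jbv,PJbv\rangle}{1-m^2},
\]
which proves (a). Summing over an orthonormal basis and using $\tr(PJPJ^\T)=2\det P$, we obtain
\[
\E\tr D'=\tr D-\tr P+\frac{\tr\big(PJ(1-m^2-P)J^\T\big)}{1-m^2}=\tr D-\frac{2\det P}{1-m^2}.
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equiv}]
Clearly (i) implies (ii).

Assume (ii), and fix $W$ and $x\notin W$. Take finite sets $F_n\uparrow E\setminus(W\cup\{x\})$ and put $m_n=\E[\sigma_x\,|\,\F_{W\cup F_n}]$. For a unit vector $v\in V_{\{x\}}$, Lemma~\ref{lem-step}(a) and \eqref{tower} give
\[
\E\langle v,D(\Gamma^W)v\rangle\le\E\langle v,D(\Gamma^{W\cup F_n})v\rangle\le\E(1-m_n^2)\longrightarrow0 .
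\]
A non-negative operator with zero diagonal vanishes, so (iii) holds.

Assume (iii) and let $B$ be finite. Then $\Gamma^{E\setminus B}$ is an orthogonal matrix. Hence $\E[\sigma_B\,|\,\F_{E\setminus B}]=\Pf\Gamma^{E\setminus B}=\pm1$, which is (i).

For the last assertion, put $m_x=\E\sigma_x$. Then $\E\sigma_x\sigma_y=m_xm_y-\det\Gamma(x,y)$ for $x\ne y$, and $1-m_x^2\ge\frac12\sum_{y\ne x}\|\Gamma(x,y)\|_2^2$. Every real $2\times2$ matrix $M$ satisfies $\frac12\|M\|_2^2-\det M=\frac14\|MJ-JM\|_2^2$. So for every covariance and every finite $B$,
\begin{equation}\label{var-N}
\Var\sum_{x\in B}\sigma_x\ge\tfrac14\|\Gamma_BJ-J\Gamma_B\|_2^2 .
\end{equation}
If $\P_\Gamma$ is number rigid, then \eqref{var-N}, applied to $\Gamma^{E\setminus B}$, shows that this matrix commutes with $J$. So does its mean $\Gamma_B$.
\end{proof}

\section{Conditioning on a half-line}
Here we prove Theorem~\ref{thm-dich} and Corollary~\ref{cor-det}. Let $\Gamma$ be a pure stationary covariance on $\Z$, and put $\Gamma^{(k)}=\Gamma^{(-\infty,k)}$.

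\begin{lem}\label{lem-dark}
Let $F\subset[k,\infty)$ be finite, and let $x\ge k$ with $x\notin F$. Then almost surely the matrix $D(\Gamma^{(-\infty,k)\cup F})(x,x)$ is singular.
\end{lem}

\begin{proof}
We may take $k=0$. Let $\eta\ge0$ be the expected determinant of this matrix. Choose $p$ with $F\cup\{x\}\subset[0,p)$, and let $\Lambda=[0,Lp)$. Purity gives $\sum_n\|\Gamma(n)\|_2^2=2$. By Jensen's inequality,
\[
\E\tr D\big((\Gamma^{(0)})_\Lambda\big)\le2|\Lambda|-\|\Gamma_\Lambda\|_2^2=\sum_n\min(|n|,Lp)\,\|\Gamma(n)\|_2^2=o(L).
\]
Reveal the sites of $\Lambda$ one at a time, taking the blocks $[jp,(j+1)p)$ from left to right. In block $j$, begin with $F+jp$ and continue with $x+jp$.

By \eqref{tower}, just before $x+jp$ is revealed, the covariance of the remaining sites of $\Lambda$ is a compression of $\Gamma^{(-\infty,jp)\cup(F+jp)}$. Compression increases the diagonal blocks of the defect, and hence their determinants. By Lemma~\ref{lem-step}(b) and stationarity, each of these $L$ steps lowers the expected trace of the defect by at least $2\eta$, and no other step raises it. So $2L\eta=o(L)$, and $\eta=0$.
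\end{proof}

We now replace patterns by continuous parameters. Let $\B_k$ be the open unit ball of the real Banach space $c_0([k,\infty))$. Let $R^k$ and $G^k$ be the operators $R$ and $G$ built from $\Gamma^{(k)}$, and set
\[
\Psi^k(t)=D(\Gamma^{(k)})^{1/2}R^k(t).
\]
These are real-analytic functions of $t\in\B_k$. Recall that a real-analytic function on $\B_k$ is either identically zero or non-zero on a dense open set. We drop the index $k$ when it is fixed, and write $\Psi|_x$ for $\Psi|_{\{x\}}$. By \eqref{one-site},
\begin{equation}\label{Psi-step}
\Psi(t+a\delta_y)|_x=\Psi(t)|_x+c\,\Psi(t)|_y\,J\,G(t)(y,x),\qquad c\ne0\text{ if }a\ne0 .
\end{equation}

\begin{lem}\label{lem-rank}
Almost surely, $\rk\Psi^k(t)|_x\le1$ for all $k$, all $x\ge k$ and all $t\in\B_k$.
\end{lem}

\begin{proof}
Fix $k$ and write $\Gamma'=\Gamma^{(k)}$, $U=[k,\infty)$ and $D=D(\Gamma')$. Let $Z$ be the polynomial attached to $\Gamma'$. By Lemma~\ref{lem-dark} and \eqref{defect}, almost surely
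\begin{equation}\label{dark}
\rk\Psi(\xi)|_x\le1
\end{equation}
for every finite $F\subset U$, every pattern $\xi$ on $F$ with $Z(\xi)>0$, and every $x\in U\setminus F$.

Let $U^*$ be a second copy of $U$. Since $D$ commutes with $\Gamma'$, the operator
\[
\widetilde\Gamma=\begin{bmatrix}-\Gamma'&D^{1/2}\\-D^{1/2}&\Gamma'\end{bmatrix}
\]
is a pure covariance on $U^*\sqcup U$. Form the operator $\widetilde G(t)$ for $t$ of finite support in $U$. Its $(U^*,U)$ block is $\Psi(t)$. Call its $(U^*,U^*)$ block $M(t)$. By \eqref{one-site},
\begin{equation}\label{M-step}
M(t+a\delta_x)-M(t)=-c\,\Psi(t)|_x\,J\,(\Psi(t)|_x)^\T .
\end{equation}
For $a\ne0$, the right side vanishes exactly when $\rk\Psi(t)|_x\le1$.

Let $t$ range over a cube $[-1,1]^F$. By \eqref{A3}, the entries of $Z(t)(M(t)-M(0))$ are multi-affine polynomials. They vanish at each vertex $\xi$ with $Z(\xi)=0$, because $\|M(t)\|\le1$ inside the cube by \eqref{energy}. If $Z(\xi)>0$, then all restrictions of $\xi$ have positive probability as well. Adding the sites of $F$ one at a time and using \eqref{dark} and \eqref{M-step}, we get $M(\xi)=M(0)$.

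So the polynomials vanish at all vertices, and $M$ is constant. Now \eqref{M-step} proves the lemma for $t$ of finite support. The general case follows by continuity.
\end{proof}

For $x,y\ge k$ define
\[
N_k(x)=\bigcap_{t\in\B_k}\ker\Psi^k(t)|_x\subset\R^2,\qquad
r_k(x,y)=\max_{t\in\B_k}\rk\Psi^k(t)|_{\{x,y\}} .
\]
Both are $\F_{(-\infty,k)}$-measurable, since a countable dense set of $t$ suffices. The maximum is attained on a dense open set of $t$.

\begin{lem}\label{lem-tail}
For $v$ of finite support, $\E\|\Gamma^{(k)}v-\Gamma v\|^2\to0$ as $k\to-\infty$. Moreover, there are a non-random subspace $N\subset\R^2$ and a non-random function $r$ on $\Z$ such that almost surely
\[
N_k(x)\supset N,\qquad r_k(x,y)\le r(x-y)\qquad\text{for all }k\le x,y,
\]
with equality, for given $x$ and $y$, for all sufficiently negative $k$.
\end{lem}

\begin{proof}
By purity and \eqref{variance}, $\E\|\Gamma^{(k)}v-\Gamma v\|^2\le2\sum_{x<k}\|(\Gamma v)_x\|^2$, which tends to zero. It follows that $\E[\sigma_S\,|\,\F_{(-\infty,k)}]=\Pf(\Gamma^{(k)})_S\to\E\sigma_S$. So the sigma-algebra $\bigcap_k\F_{(-\infty,k)}$ is trivial, as in \cite{Ly}.

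For $t\in\B_{k+1}$ and $v\in V_{[k+1,\infty)}$, formulas \eqref{compose} and \eqref{defect} give
\begin{equation}\label{special}
\|\Psi^{k+1}(t)v\|=\lim_{a\uparrow1}\|\Psi^k(t+a\sigma_k\delta_k)v\| .
\end{equation}
Therefore $N_k(x)\subset N_{k+1}(x)$ and $r_k(x,y)\ge r_{k+1}(x,y)$. Both sequences become constant as $k\to-\infty$. Their limits are measurable with respect to $\bigcap_k\F_{(-\infty,k)}$, so they are non-random. By stationarity they are translation invariant.
\end{proof}

We shall use two elementary facts.
\begin{enumerate}
\item[(F1)] If $\langle o,\Gamma(n)o\rangle=0$ for a unit vector $o$ and all $n$, then $\Gamma$ is chiral in a basis containing $o$. Indeed, the symbol is a unitary $2\times2$ matrix with one zero diagonal entry, so the other diagonal entry is zero too.
\item[(F2)] Write $\psi\ell^\T$ for the map $v\mapsto\langle\ell,v\rangle\psi$. If $\psi,\psi'$ are linearly independent, $\ell\ne0$, and $\psi\ell^\T+\psi'\ell'^{\,\T}$ has rank at most one, then $\ell'\in\R\ell$.
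\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-dich}]
We have $D^{1/2}=\Psi^0(0)$, so $D$ vanishes on $\ell^2(\N)\otimes N$. If $N=\R^2$, then $D=0$ and (a) holds.

Suppose that $N=\R o$, where $o$ is a unit vector. Fix $x,y$, and take $k\le x,y$ so negative that $N_k(y)=N$. Applying \eqref{Psi-step} to $o$, we get
\[
\Psi^k(t)|_y\,J\,G^k(t)(y,x)\,o=0 .
\]
For a dense set of $t$, the kernel of $\Psi^k(t)|_y$ is exactly $\R o$, and then $\langle o,G^k(t)(y,x)o\rangle=0$. By continuity this holds at $t=0$. Letting $k\to-\infty$ gives $\langle o,\Gamma(y-x)o\rangle=0$. By (F1), (b) holds.

From now on $N=0$, so that $r(0)=1$ by Lemma~\ref{lem-rank}. Write $x\sim y$ if $r(x-y)=1$. This relation is transitive. Indeed, let $x\sim y\sim z$ and let $k$ be very negative. For a dense set of $t$ the map $\Psi^k(t)|_y$ has rank one, and its range contains the ranges of $\Psi^k(t)|_x$ and $\Psi^k(t)|_z$. Thus the classes of $\sim$ are the cosets of a subgroup $q\Z$ with $q\ge0$.

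If $q=1$, then any two columns of $D^{1/2}$ are linearly dependent, and (a) holds. The next two claims exclude the other values of $q$.

\begin{claim}
$q\ne0$.
\end{claim}

Suppose that $q=0$. Fix $x$ and put $Q^k(t)=(\Psi^k(t)|_x)^\T\,\Psi^k(t)|_x$. We first show that for all $k\le x,y$,
\begin{equation}\label{common}
\det\big(Q^k(t)+Q^k(t')\big)=0\quad\text{if $t,t'\in\B_k$ differ only at $y$}.
\end{equation}
If $y=x$, then $\Psi^k(t')|_x$ is a multiple of $\Psi^k(t)|_x$ by \eqref{Psi-step}, and \eqref{common} follows from Lemma~\ref{lem-rank}.

Let $y\ne x$, and first take $k$ so negative that $r_k(x,y)=2$. For a dense set of $t$, the maps $\Psi^k(t)|_x$ and $\Psi^k(t)|_y$ have rank one and different ranges. Then \eqref{Psi-step}, Lemma~\ref{lem-rank} and (F2) show that $\Psi^k(t')|_x$ vanishes on $\ker\Psi^k(t)|_x$. This gives \eqref{common} for these $t$, and by continuity for all $t$. By \eqref{special} it extends to all larger $k\le x,y$.

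Now take $k$ with $N_k(x)=0$, and a ball in $\B_k$ on which $\Psi^k(t)|_x\ne0$. On this ball $\ker\Psi^k(t)|_x$ is a line. By \eqref{common}, it does not move when one coordinate of $t$ is changed. By continuity it is constant on the ball, and by analyticity it lies in $N_k(x)$. This contradiction proves the claim.

\begin{claim}
$q<2$.
\end{claim}

Suppose that $q\ge2$. We show that $\Gamma$ is then not connected. We work with $k=0$. By Lemma~\ref{lem-tail}, stationarity and the Borel--Cantelli lemma, there are $y_i\to+\infty$ in $q\Z$ such that almost surely, for all $n,n'\in\Z$,
\begin{equation}\label{far}
\begin{gathered}
r_0(y_i+n,y_i+n')=r(n-n')\quad\text{for large }i,\\
\big\|\Gamma^{(0)}|_{y_i+n}-\Gamma|_{y_i+n}\big\|\to0 .
\end{gathered}
\end{equation}
Fix such a realization. By Baire's theorem there is $t_0\in\B_0$ at which all the maxima $r_0(x,y)$ are attained. Write $\Psi=\Psi^0(t_0)$ and $G=G^0(t_0)$. Since $t_0\in c_0$, the operator $G-\Gamma^{(0)}=G\,t_0J\,\Gamma^{(0)}$ is compact. So the second line of \eqref{far} also holds with $G$ in place of $\Gamma^{(0)}$.

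Let $C_0=q\Z\cap\N$, and let $C$ be the intersection of $\N$ with any other coset of $q\Z$. For every $t$, the maps $\Psi^0(t)|_{C_0}$ and $\Psi^0(t)|_C$ have rank at most one. By \eqref{far} and the choice of $t_0$,
\[
\Psi|_{C_0}=\psi\ell^\T,\qquad\Psi|_C=\psi_C\ell_C^\T,
\]
where $\psi,\psi_C$ are linearly independent and $\ell,\ell_C\ne0$. For small $s$ of finite support in $C_0$, \eqref{compose} gives
\[
\Psi^0(t_0+s)=\Psi+\sum_{j\ge0}\Psi\,sJ\,(GsJ)^jG=\Psi+\psi\,(Gu(s))^\T,
\]
where $u(s)=\sum_{j\ge0}(sJG)^jsJ\ell$. By (F2), the part of $Gu(s)$ supported on $C$ lies in $\R\ell_C$. The same is then true for each Taylor coefficient of $u(s)$. With $p_y=J\ell(y)\in\R^2$, the coefficients of $s_y$ and of $s_ys_z$, for $y\ne z$ in $C_0$, are
\begin{equation}\label{coeffs}
\delta_y\otimes p_y
\qquad\text{and}\qquad
\delta_z\otimes JG(z,y)p_y+\delta_y\otimes JG(y,z)p_z .
\end{equation}

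We now send these vectors to infinity. Let $u_i$ be multiples of vectors \eqref{coeffs}. Suppose that their translates by $-y_i$ are supported in a fixed finite set and converge to a vector $u$. Then $u_i\to0$ weakly. The part of $Gu_i$ on $C$ tends to zero weakly and lies on a fixed line, so it tends to zero in norm. Also $\|Gu_i-\Gamma u_i\|\to0$. Since $y_i\in q\Z$ and $C$ was arbitrary, we conclude that
\begin{equation}\label{vanish}
(\Gamma u)_j=0\quad\text{for all }j\notin q\Z .
\end{equation}

By \eqref{far}, $p_{y_i+n}\ne0$ for each $n\in q\Z$ and large $i$. Apply \eqref{vanish} to the first vector in \eqref{coeffs}. It shows that every limit point of $p_{y_i+n}/\|p_{y_i+n}\|$ is annihilated by all $\Gamma(j)$ with $j\notin q\Z$. As $\Gamma$ is connected, $\Gamma(j_0)\ne0$ for some $j_0\notin q\Z$. Hence all these limit points equal $\pm o$ for a single unit vector $o$, and
\begin{equation}\label{kills}
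\Gamma(j)\,o=0\quad\text{for all }j\notin q\Z .
\end{equation}

Next fix $n\in q\Z\setminus\{0\}$. Take the second vector in \eqref{coeffs} with $y=y_i$ and $z=y_i+n$, and divide it by $\max(\|p_y\|,\|p_z\|)$. Along a subsequence, its translates converge to
\[
u=\alpha\,\delta_n\otimes J\Gamma(n)o+\beta\,\delta_0\otimes J\Gamma(-n)o,\qquad(\alpha,\beta)\ne(0,0).
\]
Put $\gamma=\langle o,\Gamma(n)o\rangle=-\langle o,\Gamma(-n)o\rangle$ and $f(j)=\Gamma(j)Jo$. Expanding the values of $u$ in the basis $o,Jo$ and using \eqref{vanish} and \eqref{kills}, we get
\[
\gamma\,\big(\alpha f(j-n)-\beta f(j)\big)=0\quad\text{for all }j\in j_0+q\Z .
\]
On this coset $f$ is square summable and not identically zero. If $\gamma\ne0$, then comparing norms gives $|\alpha|=|\beta|$, and so $\|f(j)\|$ is periodic. This is impossible, so $\gamma=0$.

Together with \eqref{kills} and the antisymmetry of $\Gamma(0)$, this shows that $\langle o,\Gamma(n)o\rangle=0$ for all $n\in\Z$. By (F1), $\Gamma$ has the form \eqref{def-chiral} in a basis containing $o$. Then \eqref{kills} says that $O$ is supported on $q\Z$. Hence $\Gamma(j_0)=0$, a contradiction. This proves the claim and the theorem.
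\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-det}]
By reflection and translation we may take the half-line to be $(-\infty,0)$. If $\Gamma$ commutes with $J$, then so do $\Gamma^{(0)}$ and its defect. A symmetric $2\times2$ matrix commuting with $J$ is scalar. By Lemma~\ref{lem-dark} with $F=\emptyset$, all diagonal blocks of the defect therefore vanish, and $\Gamma^{(0)}$ is pure.
\end{proof}

\section{The index and parity rigidity}
We first note that conditioning preserves the block form \eqref{def-chiral}. Let $\tau$ act at each site as $\operatorname{diag}(1,-1)$ in the chiral basis. It anticommutes with $\Gamma$ and with $J$, hence with every $G(t)$ and every $\Gamma^W$. Therefore
\begin{equation}\label{chiral-cond}
\Gamma^W=\begin{bmatrix}0&O'\\-O'^{\,\T}&0\end{bmatrix},\qquad
D(\Gamma^W)=\begin{bmatrix}1-O'O'^{\,\T}&0\\0&1-O'^{\,\T}O'\end{bmatrix},
\end{equation}
where $O'$ is a random contraction of $\ell^2(E\setminus W)$ with mean $O_{E\setminus W}$.

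\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) Put $D=D(\Gamma^{(0)})$. By \eqref{variance} and \eqref{H12},
\begin{equation}\label{HS}
\E\|\Gamma^{(0)}-\Gamma_\N\|_2^2\le\tr D(\Gamma_\N)=\sum_{n>0}n\|\Gamma(n)\|_2^2<\infty .
\end{equation}
So almost surely $\Gamma^{(0)}$ is a compact perturbation of $\Gamma_\N$.

Suppose that $\Gamma$ is not chiral. By Theorem~\ref{thm-dich}, $\rk D\le1$. The range of $D$ is invariant under $\Gamma^{(0)}$, and a real antisymmetric operator vanishes on any invariant line. Since $D$ is the identity on $\ker\Gamma^{(0)}$, it is the orthogonal projection onto this kernel. By (B1), its rank has the parity of $\dim\ker\Gamma_\N$. So the rank is $\kappa(\Gamma)$.

Suppose that $\Gamma$ is chiral. We claim that one of the two diagonal blocks of $D$ in \eqref{chiral-cond} vanishes. In case (a) of Theorem~\ref{thm-dich} this is clear. In case (b), $D$ commutes with $\tau$, so it vanishes on $\ell^2(\N)\otimes(o\pm\tau o)$. One of the vectors $o\pm\tau o$ is a non-zero multiple of a basis vector, which proves the claim.

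Thus $O'$ or its transpose is an isometry. By \eqref{HS} and (B2), the Fredholm index of $O'$ is $-w$. So the other block of $D$ is an orthogonal projection of rank $|w|$. This also shows that $|w|$ does not depend on the chiral basis.

(ii) If $\P_\Gamma$ is parity rigid, then $D=0$ by Theorem~\ref{thm-equiv}, and $\kappa(\Gamma)=0$ by (i).

Conversely, let $\kappa(\Gamma)=0$, so that $\Gamma^{(0)}$ is almost surely pure. For a pure covariance $\Gamma'$ on a disjoint union $A\sqcup A'$, we have
\begin{equation}\label{cut}
\tr D(\Gamma'_A)=\sum_{x\in A,\ y\in A'}\|\Gamma'(x,y)\|_2^2=\tr D(\Gamma'_{A'}).
\end{equation}
Let $e_n$ be the expectation of this quantity for $\Gamma'=\Gamma^{[1,n]}$, $A=(-\infty,0]$ and $A'=(n,\infty)$. By \eqref{moments}, $(\Gamma^{[-n,0)})_\N=\E[\Gamma^{(0)}\,|\,\F_{[-n,0)}]$. Stationarity and the purity of $\Gamma^{(0)}$ therefore give
\[
e_n=\E\tr D\big((\Gamma^{[-n,0)})_\N\big)=\E\,\big\|\Gamma^{(0)}-\E[\Gamma^{(0)}\,|\,\F_{[-n,0)}]\big\|_2^2 .
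\]
By \eqref{HS} and martingale convergence in the Hilbert--Schmidt class, $e_n\to0$.

Now reveal the sites $-1,\dots,-j$ as well. Apply Lemma~\ref{lem-step}(b) to the compression of $\Gamma^{[1,n]}$ to $A$, and use \eqref{tower} and \eqref{cut}. Keeping only the terms with $x=0$, we get
\[
\E\sum_{y>n}\big\|\Gamma^{[-j,n]\setminus\{0\}}(0,y)\big\|_2^2\le e_n .
\]
By Fatou's lemma the same bound holds for $\Gamma^{W_n}$, where $W_n=(-\infty,n]\setminus\{0\}$. The covariance $\Gamma^{W_n}=(\Gamma^{(0)})^{[1,n]}$ is pure. So for it the sum over $y>n$ equals $2(1-m_n^2)$, where $m_n=\E[\sigma_0\,|\,\F_{W_n}]$. Hence $\E(1-m_n^2)\to0$, and $\sigma_0$ is $\F_{\Z\setminus\{0\}}$-measurable. By stationarity and Theorem~\ref{thm-equiv}, $\P_\Gamma$ is parity rigid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bcs}]
The symbol is of class $C^1$, so \eqref{H12} holds. Apply Theorem~\ref{thm-main}(ii), using (B2) in the chiral case and (B3) otherwise.
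\end{proof}

\begin{rmk}\label{rem-patterns}
In the Ising chain with $|h|>1$ every finite pattern has positive probability, although each site is determined by the others. Indeed, suppose that $Z(\xi)=0$ for a pattern on $W$. Then $u=\xi J\Gamma u$ for some non-zero $u\in V_W$. As $\Gamma$ is an isometry, $\Gamma u\in V_W$ too, and so $\widehat O$ is a rational function of $z=e^{i\theta}$. But $\widehat O^{\,2}=(h-z^{-1})/(h-z)$ has a simple pole.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm-drift}]
Take $j=1$, and let $H=\{x\in\Z^d:x_1\ge0\}$ and $W=\Z^d\setminus H$. By Theorem~\ref{thm-equiv}, the operator $O'$ in \eqref{chiral-cond} is almost surely orthogonal. For $x,y\in H$ put $\varphi(x,y)=\Var O'(x,y)$. The rows and columns of $O'$ and of $O$ are unit vectors, and $\E O'=O_H$. Hence
\[
\sum_{y\in H}\varphi(x,y)=\sum_{y\notin H}O(x-y)^2,\qquad
\sum_{x\in H}\varphi(x,y)=\sum_{x\notin H}O(x-y)^2 .
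\]
Sum the first identity over $x\in\N\times\{0\}$ and the second over $y\in\N\times\{0\}$. The two left sides agree, because $\varphi$ is non-negative and invariant under translations parallel to the boundary of $H$. The two right sides are the sums in the statement.
\end{proof}

\appendix
\section{Pfaffian identities}\label{app-pf}
The two coordinates of a site are always listed consecutively, so the order of the sites does not affect any Pfaffian. Let $t$ have finite support $W$, put $t^S=\prod_{x\in S}t_x$, and set $Z(t)=\sum_{S\subset W}t^S\Pf\Gamma_S$. The minor expansion of the Pfaffian gives $Z(t)=t^W\Pf(t^{-1}J+\Gamma_W)$. Squaring, we obtain
\begin{equation}\label{A1}
Z(t)^2=\det(1-tJ\Gamma_W).
\end{equation}

Since $\|\Gamma\|\le1$, the polynomial $Z$ has no zero in the open cube, and $Z(0)=1$. So the numbers $2^{-|W|}Z(\xi)$, $\xi\in\{\pm1\}^W$, are non-negative. They form a consistent family of probability distributions with the moments \eqref{def-P}. This constructs $\P_\Gamma$, and the same expansion gives
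\[
\P_\Gamma(S\subset X)=\Pf\big(\tfrac12(J-\Gamma)\big)_S .
\]

If $Z(t)\ne0$, then
\begin{equation}\label{A2}
G(t)=\Gamma-\Gamma\,(t^{-1}J+\Gamma_W)^{-1}\,\Gamma,
\end{equation}
where the inverse is taken on $V_W$ and extended by zero. Outside $W$ this is a Schur complement. Let $I$ be an ordered set of an even number of coordinates of $V_{E\setminus W}$. The Schur formula for Pfaffians and the minor expansion give
\begin{equation}\label{A3}
Z(t)\Pf G(t)_I=\sum_{S\subset W}t^S\Pf\Gamma_{S\cup I}.
\end{equation}
Here $\Gamma_{S\cup I}$ is the principal submatrix indexed by $I$ and by both coordinates of each site of $S$.

\section{Indices of Toeplitz operators}\label{app-index}
Let $\Gamma$ be pure and stationary, and assume \eqref{H12}. Then $1+\Gamma_\N^2$ is of trace class, so $\Gamma_\N$ is Fredholm. We use three known facts.

\smallskip
(B1) For antisymmetric Fredholm operators on a real Hilbert space, the parity of the dimension of the kernel is constant along norm-continuous paths (Atiyah and Singer \cite{AS}). In particular, it is unchanged by compact antisymmetric perturbations.

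\smallskip
(B2) If $1-A^\T A$ and $1-AA^\T$ are of trace class, then $A$ is Fredholm of index $\tr(1-A^\T A)-\tr(1-AA^\T)$. The index is unchanged by compact perturbations. For $A=O_\N$ it equals
\[
\sum_{n<0}|n|\,O(n)^2-\sum_{n>0}n\,O(n)^2=-w .
\]
If $\widehat O$ is of class $C^1$, Parseval's identity gives $w=\frac1{2\pi i}\int\widehat O^{-1}\,d\widehat O$, the usual winding number.

\smallskip
(B3) In Example~\ref{ex-bcs}, $\dim\ker\Gamma_\N$ is odd exactly when $\varepsilon(0)\varepsilon(\pi)<0$. This is Kitaev's formula \cite{Ki}, and we recall why it holds. The symbol is determined by the path $(\varepsilon,\Delta)/\sqrt{\varepsilon^2+|\Delta|^2}$, $\theta\in[0,\pi]$, in the unit sphere of $\R\times\C$. Its endpoints lie in $\{(\pm1,0)\}$. The sphere is simply connected, so the path can be deformed, with fixed endpoints, to a constant path or to a meridian. Toeplitz operators with continuous unitary symbols are Fredholm, so (B1) applies. It reduces the question to $\widehat O=\pm1$ and $\widehat O=\pm e^{i\theta}$, for which $\dim\ker\Gamma_\N$ is $0$ and $1$ respectively.

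\end{document}
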